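\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Traces, Property $\tau$ and Heegaard genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\maketitle

\section{Introduction}

Consider an orientable hyperbolic $3$-manifold $M$ of finite volume, together with finite regular covers $M_i\to M$ of degrees $d_i$. The family $\{M_i\}$, like the family of subgroups $\pi_1(M_i)$, is called {\em co-final} when these subgroups have trivial intersection. Its {\em infimal Heegaard gradient} is
$$\inf_i\ \chi_-^h(M_i)/d_i,$$
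with $\chi_-^h(M_i)$ the least value of $-\chi(\Sigma)$ over Heegaard surfaces $\Sigma\subset M_i$.

Lackenby \cite{La} found co-final families of positive gradient for arithmetic $M$, and Long, Lubotzky and Reid \cite{LLR} removed the assumption of arithmeticity. The purpose of this note is to give a short and elementary proof of their result.

\begin{theorem}\label{heegaard}
Every orientable hyperbolic $3$-manifold of finite volume has a co-final family of finite regular covers with positive infimal Heegaard gradient.
\end{theorem}

Behind this lies a statement about expanders. For a set $A$ of vertices in a graph, write $\partial A$ for the set of vertices at distance one from $A$. A group $\Gamma$ with finite symmetric generating set $S$ has {\em Property $\tau$} with respect to a family $\{N_i\}$ of finite index normal subgroups if, for some $\varepsilon>0$,
\begin{equation}\label{expander}
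|\partial A|\ \geq\ \varepsilon\Bigl(1-\frac{|A|}{|\Gamma/N_i|}\Bigr)|A|
\end{equation}
for all $i$ and all sets $A$ of vertices in the Cayley graph of $\Gamma/N_i$. The choice of $S$ affects only the value of $\varepsilon$ (see \cite[Chapter 4]{Lu}). By a theorem of Lackenby \cite{La}, the covers $M_i$ have positive infimal Heegaard gradient whenever $\pi_1(M)$ has Property $\tau$ with respect to $\{\pi_1(M_i)\}$. So, as in \cite{LLR}, Theorem \ref{heegaard} is a corollary of the main theorem of that paper:

\begin{theorem}\label{main}
Every finitely generated non-elementary Kleinian group $\Gamma<\PSL(2,\C)$ has Property $\tau$ with respect to some co-final family of finite index normal subgroups.
\end{theorem}

The proof in \cite{LLR} quotes the expansion theorem of Bourgain and Gamburd \cite{BG}. That theorem rests on Helfgott's product theorem \cite{He}, hence on sum-product estimates, and on a non-commutative Balog--Szemer\'edi--Gowers theorem. To my knowledge, all later treatments and extensions that cover non-arithmetic lattices also pass through a product theorem; see \cite{Va,SV,Ko,BB2}. In addition, \cite{LLR} uses strong approximation and, to reach a number field, rigidity and theorems of Brooks, Scott and Thurston.

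None of these is used here, and neither is the classification of subgroups of $\SL(2,p)$. Apart from textbook algebra and ping-pong, the proof of Theorem \ref{main} needs three classical facts: Frobenius's bound for the degrees of representations of $\SL(2,p)$, Kesten's bound for the random walk on a free group, and Landau's prime ideal theorem.

The saving comes from the freedom to choose the primes. A girth estimate spreads a random word of length $O(\log p)$ over $p^{\delta}$ elements of $\SL(2,p)$, where $\delta$ is small. A spectral gap requires more than $p^2$ elements, and the product theorem is what bridges the two. But for a {\em typical} prime, the trace of the word is already spread over almost $p$ values, simply because an integer has few prime factors. Conjugation does the rest. It makes the three traces of a pair of words spread over almost $p^3$ values, and this forces a conjugated word to spread over about $p^{3/2}$ elements. A second conjugation raises the exponent above $2$.

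Several ingredients are borrowed. Choosing a prime by counting prime divisors appears in \cite{BCLM} and in the work of Breuillard and Gamburd \cite{BrG}, who use it to verify the hypotheses of the method of \cite{BG}. The accompanying norm estimate is that of \cite{Ma,LLR}. Playing traces against conjugates is an idea of Helfgott \cite{He}, and the use of Frobenius's bound goes back to Sarnak and Xue \cite{SX}. Working inside a free subgroup follows \cite{LLR}. Lemma \ref{generic} is a special case of known anti-concentration results (see \cite{BB1}). Its proof below is a probabilistic form of the escape argument of \cite{EMO}, in the spirit of \cite{BB1}, with the count for cyclic subgroups used in \cite{BrG}. What I believe to be new is Proposition \ref{traces}, together with the observation that averaging over primes supplies its very strong hypothesis.

In \S 2 we pass from traces to a spectral gap, and in \S 3 we choose the primes and prove Theorem \ref{main}. In \S 4 we show that the same argument yields nested families and applies to non-discrete groups.

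\section{From traces to $\tau$}

Let $\mu$ be a finitely supported symmetric probability measure on $\SL(2)$ over some field. An {\em $n$-step walk} is a product of $n$ independent elements of law $\mu$. Throughout, $g,h,x,x',y$ denote independent $n$-step walks, and
$$w=yhy^{-1},\qquad \Delta_1=\tr g-\tr h,\qquad
\Delta_2=\tr(wxgx^{-1})-\tr(wx'gx'^{-1}).$$
For a unitary representation $\pi$, let $\pi(\mu)$ be the self-adjoint operator $\sum_s\mu(s)\pi(s)$. Recall Frobenius's bound: for a prime $p\geq5$, a non-trivial irreducible representation of $\SL(2,p)$ has dimension at least $(p-1)/2$ (see \cite[\S 1.3]{Ta}).

\begin{proposition}\label{traces}
Let $p\geq 5$ be prime and let $\mu$ be a symmetric probability measure on $G=\SL(2,p)$. Suppose that $n$ is even, $K\geq1$, and
$$\Prob(\Delta_1=0)\leq K/p,\qquad \Prob(\Delta_2=0)\leq K/p.$$
Then $\|\pi(\mu)\|^{9n}\leq 4K^{1/2}p^{-1/128}$ for every non-trivial irreducible unitary representation $\pi$ of $G$.
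\end{proposition}

\noindent{\bf Proof:} Let $w_0,w_1,w_2$ be independent copies of $w$, and put $z=w_0w_1w_0^{-1}$. For $u,v\in G$ write $T(u,v)=(\tr u,\tr v,\tr uv)$.

\medskip
\noindent{\bf Step 1.} {\em For every $B\subset\F_p^3$,}
\begin{equation}\label{triple}
\Prob\bigl(T(w_1,w_2)\in B\bigr)\leq K\bigl(|B|/p^3\bigr)^{1/8}.
\end{equation}

Suppose that $\xi,\eta,\eta'$ are independent, that $\eta'$ has the law of $\eta$, and that $f$ is an $\F_p$-valued function with $\Prob(f(\xi,\eta)=f(\xi,\eta'))\leq K/p$. Let $\theta$ be an independent uniform element of $\F_p$. For any sets $B_\xi\subset \F_p$ depending on $\xi$, Cauchy--Schwarz gives
\begin{align*}
\Prob\bigl(f(\xi,\eta)\in B_\xi\bigr)^2
&=\Bigl(\Exp_\xi\sum_{t\in B_\xi}\Prob_\eta\bigl(f(\xi,\eta)=t\bigr)\Bigr)^2\\
&\leq \Exp_\xi|B_\xi|\cdot\Exp_\xi\sum_{t\in\F_p}\Prob_\eta\bigl(f(\xi,\eta)=t\bigr)^2
\ \leq\ K\,\Prob(\theta\in B_\xi).
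\end{align*}
We may take $w_1=w$ and $w_2=xgx^{-1}$, so that
$$T(w_1,w_2)=\bigl(\tr h,\ \tr g,\ \tr(wxgx^{-1})\bigr).$$
Now replace the coordinates, from last to first, by independent uniform elements $\theta_3,\theta_2,\theta_1$. That is, apply the inequality with $\eta=x$, then $\eta=g$, then $\eta=h$, letting $\xi$ consist of the other variables each time. This gives
\begin{align*}
\Prob\bigl(T(w_1,w_2)\in B\bigr)^8&\leq K^4\,\Prob\bigl((\tr h,\tr g,\theta_3)\in B\bigr)^4\\
&\leq K^6\,\Prob\bigl((\tr h,\theta_2,\theta_3)\in B\bigr)^2\ \leq\ K^7|B|/p^3 .
\end{align*}

\medskip
\noindent{\bf Step 2.} {\em For every $A\subset G$,}
\begin{equation}\label{once}
\Prob(w\in A)\leq K^{1/2}\bigl(|A|^2/p^3\bigr)^{1/16}.
\end{equation}

Indeed $\Prob(w\in A)^2=\Prob(w_1,w_2\in A)$, and we apply (\ref{triple}) to $B=T(A\times A)$.

\medskip
\noindent{\bf Step 3.} {\em If $A\subset G$ and $|A|\leq p^{17/8}$, then}
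\begin{equation}\label{twice}
\Prob(z\in A)\leq 2K^{1/2}p^{-1/128}.
\end{equation}

Let $B$ consist of the values of $T$ on commuting pairs, together with the values that $T$ takes more than $p^{11/8}$ times on $A\times A$. If $T(u,v)=(r,s,t)$, then $\tr[u,v]=r^2+s^2+t^2-rst-2$. So values of the first kind satisfy a monic quadratic equation in $t$, and there are at most $2p^2$ of them. There are at most $|A|^2/p^{11/8}\leq p^{23/8}$ values of the second kind. Hence $|B|\leq 3p^{23/8}$.

Suppose $T(u,v)\notin B$, and let
$$J(u,v)=\{j\in G:\ juj^{-1}\in A\ \text{ and }\ jvj^{-1}\in A\}.$$
The centralizer of a non-scalar $2\times2$ matrix is commutative, so only $\pm1$ commute with both $u$ and $v$. Thus $j\mapsto(juj^{-1},jvj^{-1})$ is two-to-one on $J(u,v)$. Its image lies in the fibre of $T|_{A\times A}$ over $T(u,v)$, and so $|J(u,v)|\leq2p^{11/8}$.

Given $w_0$, the elements $w_0w_1w_0^{-1}$ and $w_0w_2w_0^{-1}$ are independent with the same law. By Cauchy--Schwarz, (\ref{triple}) and (\ref{once}),
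\begin{align*}
\Prob(z\in A)^2&\leq\Prob\bigl(w_0\in J(w_1,w_2)\bigr)\\
&\leq\Prob\bigl(T(w_1,w_2)\in B\bigr)+\max_{T(u,v)\notin B}\Prob\bigl(w_0\in J(u,v)\bigr)\\
&\leq K(3p^{-1/8})^{1/8}+K^{1/2}(4p^{-1/4})^{1/16}\ \leq\ 4Kp^{-1/64}.
\end{align*}

\medskip
\noindent{\bf Step 4.} Let $\omega$ be a unit eigenvector of $\pi(\mu)$, with eigenvalue $\lambda$, and put $\phi(u)=\langle\pi(u)\omega,\omega\rangle$. We estimate $\Exp\,\phi(z)$ from both sides.

Schur orthogonality and Frobenius's bound give
$$\sum_{u\in G}|\phi(u)|^2=|G|/\dim\pi\leq 2p(p+1)\leq4p^2.$$
So $A=\{u:|\phi(u)|>2p^{-1/16}\}$ has at most $p^{17/8}$ elements. Since $|\phi|\leq1$, Step 3 yields
$$|\Exp\,\phi(z)|\leq 2p^{-1/16}+2K^{1/2}p^{-1/128}\leq4K^{1/2}p^{-1/128}.$$

On the other hand $n$ is even, so the spectral theorem gives $\langle\pi(\mu)^n\psi,\psi\rangle\geq\lambda^n|\langle\psi,\omega\rangle|^2$ for all vectors $\psi$. As $\Exp\,\pi(h)=\pi(\mu)^n$ and $\Exp\,\pi(y)\omega=\lambda^n\omega$, it follows that
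\begin{align*}
\Exp\langle\pi(w)\psi,\psi\rangle&=\Exp\bigl\langle\pi(\mu)^n\pi(y)^{-1}\psi,\ \pi(y)^{-1}\psi\bigr\rangle\\
&\geq\lambda^n\,\Exp|\langle\psi,\pi(y)\omega\rangle|^2\ \geq\ \lambda^{3n}|\langle\psi,\omega\rangle|^2 .
\end{align*}
Taking $\psi=\omega$ shows that $\Exp\,\phi(w)\geq\lambda^{3n}$. Conditioning on $w_0$ and taking $\psi=\pi(w_0)^{-1}\omega$ then shows that
$$\Exp\,\phi(z)\geq\lambda^{3n}\,\Exp|\phi(w_0)|^2\geq\lambda^{9n}.$$
The two estimates together prove the proposition.\qed

\section{Proof of Theorem \ref{main}}

Call $a,b\in\SL(2,\C)$ a {\em free pair} if they freely generate a free group $F$. From now on $\mu$ is the uniform measure on $\{a^{\pm1},b^{\pm1}\}$, or its image in a quotient. Most of the theorem is contained in the following proposition. It is important that $\varepsilon$ depends neither on the field nor on the pair.

\begin{proposition}\label{primes}
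There is an absolute constant $\varepsilon>0$ with the following property. Let $k\subset\C$ be a number field and $a,b\in\SL(2,k)$ a free pair. Then $k$ has prime ideals $\mathcal P$ of arbitrarily large prime norm $p$ such that, after reduction modulo $\mathcal P$, we have $\|\pi(\mu)\|\leq1-\varepsilon$ for every non-trivial irreducible unitary representation $\pi$ of $\SL(2,p)$.
\end{proposition}

\noindent{\bf Proof:} We first need to know that $\Delta_1$ and $\Delta_2$ seldom vanish in characteristic zero.

\begin{lemma}\label{generic}
There are absolute constants $c,C>0$ such that $\Prob(\Delta_i=0)\leq Ce^{-cn}$ for $i=1,2$, for all $n$ and every free pair in $\SL(2,\C)$.
\end{lemma}

We postpone the proof of the lemma and finish that of the proposition. Implied constants may depend on $k$, $a$ and $b$.

Choose an integer $D\geq1$ such that the entries of $Da^{\pm1}$ and $Db^{\pm1}$ are algebraic integers. Each $\Delta_i$ is a difference of traces of two words of length at most $6n$. So $D^{6n}\Delta_i$ is an algebraic integer, and by submultiplicativity of the operator norm all its Galois conjugates have modulus at most $e^{O(n)}$. If it is non-zero, then its norm is a non-zero integer of size at most $e^{O(n)}$, and it therefore lies in only $O(n)$ prime ideals.

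Let $X>D$ be large, and let $\Pi$ be the set of prime ideals of $k$ whose norm is a prime in $(X,2X]$. By Landau's theorem \cite{Lan}, the number of prime ideals of norm at most $X$ is asymptotic to $X/\log X$. Only $O(\sqrt X)$ of them have non-prime norm, so $|\Pi|\sim X/\log X$. Let $n$ be the least even integer with $n\geq c^{-1}\log X$. Separating the cases $\Delta_i=0$ and $\Delta_i\neq0$, we find
$$\frac1{|\Pi|}\sum_{\mathcal P\in\Pi}\ \sum_{i=1}^2\Prob(\Delta_i\equiv0\bmod\mathcal P)\ \leq\ 2Ce^{-cn}+\frac{O(n)}{|\Pi|}\ =\ O\Bigl(\frac{(\log X)^2}{X}\Bigr).$$
Thus, for large $X$, some $\mathcal P\in\Pi$ of norm $p$ satisfies the hypothesis of Proposition \ref{traces} with $K=(\log p)^3$. For large $X$ we also have $4K^{1/2}p^{-1/128}\leq p^{-1/200}$ and $n\leq2c^{-1}\log p$. Hence
$$\|\pi(\mu)\|\leq p^{-1/(1800n)}\leq e^{-c/3600},$$
and we may take $\varepsilon=1-e^{-c/3600}$.\qed

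\bigskip
\noindent{\bf Proof of Lemma \ref{generic}:}

\medskip
\noindent By Kesten's theorem \cite{Ke}, an $m$-step walk in $F$ takes any given value with probability at most $\rho^m$, where $\rho=\sqrt3/2$.

Let $V$ be the finite dimensional space of functions on $\SL(2,\C)$ given by polynomials of degree at most $2$ in the matrix entries. The group acts on $V$ on the right by $f^u(v)=f(uv)$. For a subspace $L\subset V$, let $Z(L)$ be its common zero set. For $d\geq1$, let $q_d(n)$ be the supremum, over subspaces $L$ with $\dim L\geq d$, of the probability that an $n$-step walk lies in $Z(L)$. Put $q_d=0$ for $d>\dim V$.

\medskip
\noindent{\bf Claim:} $q_d(m+l)^2\leq(4m+1)\rho^{2m}+q_{d+1}(l)$.

\medskip
Let $\dim L\geq d$. We may assume that $Z(L)$ is non-empty. The stabilizer $H$ of $L$ is an algebraic subgroup of $\SL(2,\C)$. It is proper, for otherwise $Z(L)$ would be the whole group and $L$ would be zero. So $\dim H\leq2$ and $H$ is virtually soluble, which makes its intersection with the free group $F$ cyclic. The $j$-th power of a non-trivial element of $F$ has length at least $|j|$. Hence $H\cap F$ has at most $4m+1$ elements of length at most $2m$.

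Let $u,u',v$ be independent walks of $m$, $m$ and $l$ steps. Conditioning on $v$ and using Cauchy--Schwarz,
$$\Prob\bigl(uv\in Z(L)\bigr)^2\leq\Prob\bigl(uv,\,u'v\in Z(L)\bigr)=\Prob\bigl(v\in Z(L^u+L^{u'})\bigr).$$
Now $\dim(L^u+L^{u'})\geq d+1$ unless $L^u=L^{u'}$, that is, unless the $2m$-step walk $u'u^{-1}$ lies in $H$. This has probability at most $(4m+1)\rho^{2m}$, and the claim follows.

\medskip
Take $m=\lfloor n/2\rfloor$ and $l=n-m$ in the claim. Downward induction on $d$ shows that $q_1(n)$ decays exponentially in $n$, with absolute constants.

Given $h$, the function $v\mapsto\tr v-\tr h$ is a non-zero element of $V$. So $\Prob(\Delta_1=0)\leq q_1(n)$.

For $\Delta_2$ we condition on everything except $x$. The function $v\mapsto\tr(wvgv^{-1})$ lies in $V$, and it is non-constant unless $g$ or $w$ is scalar. Indeed, if $g$ is not scalar, then the matrices $vgv^{-1}-g$ span a non-zero conjugation invariant subspace of $\mathfrak{sl}_2(\C)$, hence all of it, and only scalars are orthogonal to $\mathfrak{sl}_2(\C)$ under the trace form. The only scalar in the torsion-free group $F$ is $1$, and $w=1$ exactly when $h=1$. Therefore $\Prob(\Delta_2=0)\leq q_1(n)+2\rho^n$.\qed

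\bigskip
\noindent{\bf Proof of Theorem \ref{main}:}

\medskip
\noindent Let $\widetilde\Gamma$ be the preimage of $\Gamma$ in $\SL(2,\C)$. Being non-elementary, it contains two loxodromic elements without a common fixed point. High powers $a,b$ of these form a {\em Schottky pair}: there are disjoint closed discs $U_s$ in the Riemann sphere, for $s\in\{a^{\pm1},b^{\pm1}\}$, such that $s$ maps the complement of the interior of $U_{s^{-1}}$ into the interior of $U_s$. This is an open condition on $(a,b)$, and by ping-pong it implies that the pair is free. Fix a finite symmetric generating set of $\Gamma$ that contains the images of $a$ and $b$.

The matrix entries of $\widetilde\Gamma$ generate a finitely generated ring $R\subset\C$, and the inclusion $R\to\C$ is a pointwise limit of ring homomorphisms $\sigma:R\to\overline{\Q}$. To see this, write the field of fractions of $R$ as $\Q(t,\alpha)$, where $t=(t_1,\dots,t_r)$ is a possibly empty transcendence basis. After scaling $\alpha$, its minimal polynomial $P(t,Y)$ is monic with coefficients in $\Q[t]$. Then $R\subset\Q[t,\alpha,1/\delta]$ for some non-zero $\delta\in\Q[t]$. Let $t'\in\Q(i)^r$ tend to $t$. By continuity of roots, there are roots $\alpha'$ of $P(t',Y)$ tending to $\alpha$. The substitutions $(t,\alpha)\mapsto(t',\alpha')$ are the required homomorphisms.

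Now let $\gamma\in\widetilde\Gamma\setminus\{\pm1\}$. Choose $\sigma$ so that $\sigma(a),\sigma(b)$ is still a Schottky pair and $\sigma(\gamma)\neq\pm1$. The ring $\sigma(R)$ is finitely generated and lies in a number field. So for all but finitely many $\mathcal P$, it can be reduced modulo $\mathcal P$ and $\sigma(\gamma)\not\equiv\pm1\bmod\mathcal P$. Choose such a $\mathcal P$ as in Proposition \ref{primes}, applied to $\sigma(a),\sigma(b)$. We obtain a homomorphism $\Gamma\to \overline G=\PSL(2,p)$ whose kernel $N_\gamma$ does not contain the image of $\gamma$. The family $\{N_\gamma\}$ is therefore co-final.

It remains to check (\ref{expander}). Let $A\subset\overline G$ and $f=1_A-|A|/|\overline G|$. Let $\pi$ be the right regular representation on the functions of mean zero on $\overline G$. It is a sum of non-trivial irreducible representations of $\SL(2,p)$, so
$$\frac14\sum_{s\in\{a^{\pm1},b^{\pm1}\}}|As\setminus A|=\langle f-\pi(\mu)f,f\rangle\geq\varepsilon\|f\|^2=\varepsilon\Bigl(1-\frac{|A|}{|\overline G|}\Bigr)|A|.$$
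When $A$ is the image of $\Gamma$ the left side vanishes, so $\Gamma/N_\gamma=\overline G$. For any $A$ the left side is at most $|\partial A|$. This proves (\ref{expander}) with $\varepsilon$ independent of $\gamma$.\qed

\section{Final Remarks}

\noindent{\bf 1.} The family can be made {\em nested}. This was left open in \cite{LLR}; for lattices it follows from the later results on square-free moduli in \cite{Va,SV}. Here it needs only a small change in Step 4.

Let $Q$ be a finite group, and let $\mu$ be a symmetric probability measure on $Q\times G$ whose projection to $G$ satisfies the hypothesis of Proposition \ref{traces}. Let $\pi$ be an irreducible representation of $Q\times G$ that is non-trivial on $G$. Then $\sum|\phi|^2\leq4|Q|p^2$. Take $A$ to be the projection to $G$ of the set where $|\phi|>2|Q|^{1/2}p^{-1/16}$. Again $|A|\leq p^{17/8}$, and Step 4 gives
$$\|\pi(\mu)\|^{9n}\leq4|Q|^{1/2}K^{1/2}p^{-1/128}.$$
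For a fixed homomorphism $F\to Q$ and large $X$, the extra factor is absorbed in the proof of Proposition \ref{primes}, with the same $\varepsilon$.

Enumerate $\widetilde\Gamma\setminus\{\pm1\}$ as $\gamma_1,\gamma_2,\dots$, and choose the prime $p_i$ for $\gamma_i$ in this way, with $Q=\prod_{j<i}\SL(2,p_j)$. By induction, $\|\pi(\mu)\|\leq1-\varepsilon$ for every non-trivial irreducible representation of $\prod_{j\leq i}\SL(2,p_j)$. The last paragraph of \S 3 then shows that $\Gamma$ has Property $\tau$ with respect to the nested co-final family $N_{\gamma_1}\cap\dots\cap N_{\gamma_i}$.

\bigskip
\noindent{\bf 2.} As anticipated in \cite[\S 4]{LLR}, the conclusion of Theorem \ref{main} holds for every finitely generated $\Gamma<\SL(2,\C)$ that is not virtually soluble. Such a group is Zariski dense. If all its traces are algebraic, it is conjugate into $\SL(2,k)$ for a number field $k$. It contains a free pair by the Tits alternative, and no specialization is needed. Otherwise, after applying an automorphism of $\C$, some element has trace of modulus greater than $2$ and so is loxodromic. By Zariski density it has a conjugate in $\Gamma$ with which it shares no fixed point, so $\Gamma$ contains a Schottky pair. In either case the argument of \S 3 applies, with $\SL(2,p)$ in place of $\PSL(2,p)$.

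\bigskip
\noindent{\bf 3.} The averaging argument says nothing about a prime given in advance, so it does not recover the theorem of \cite{BG}, which treats all large primes. Theorem \ref{main} does not require this.

\bigskip
\noindent{\bf Abstract} We give an elementary proof of the theorem of Long, Lubotzky and Reid that a finitely generated non-elementary Kleinian group has Property $\tau$ with respect to a co-final family of finite index normal subgroups. Averaging over primes and the Cauchy--Schwarz inequality replace the Bourgain--Gamburd theorem, and no additive combinatorics is used.

\end{document}
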